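# The Approximability of Tree Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Balanced Tree Partitioning, the $n$ vertices of a tree are to be divided into $b$ groups of equal size while cutting as few edges as possible. On trees of maximum degree $\Delta$, a greedy algorithm going back to 1978 has approximation ratio $O(\Delta\log_\Delta n)$. For bounded degree, the best known lower bound was APX-hardness.

We show that the greedy algorithm is optimal up to an absolute constant. For every fixed $\Delta\ge3$, the approximation threshold is $\Theta(\Delta\log_\Delta n)$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. For maximum degree 3, we also show that a ratio of $\Omega(\log n/\log\log n)$ is NP-hard, and that approximating the cut size within any computable function of the optimum is $W[1]$-hard.

## 1 Introduction

**Problem Definition and Motivation.** This paper concerns the following optimization problem.

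> Balanced Tree Partitioning
> **Given:** A tree $T$ on $n$ vertices and a divisor $b$ of $n$.
> **Goal:** Partition $V(T)$ into $b$ groups of size $n/b$, minimizing the number of edges between different groups.

We denote the minimum by $\mathrm{opt}(T,b)$. The restriction to maximum degree at most 3 is Balanced Degree-3 Tree Partitioning. Our lower bounds also apply to the more general Tree Partitioning problem, in which the group sizes are part of the input.

Balanced partitions model the distribution of communicating tasks among processors. On general graphs, no finite approximation ratio is possible unless $\mathrm P=\mathrm{NP}$ [2]. On trees, every ratio $n^c$ with $c<1$ is NP-hard [9], but the proof needs vertices of very large degree. For bounded-degree trees a logarithmic ratio is achievable, and it was not known whether a constant ratio is.

**Our Results.**

- **(A)** There is an absolute constant $c>0$ such that, for every fixed $\Delta\ge3$, the problem has no polynomial-time $(c\Delta\log_\Delta n)$-approximation on trees of maximum degree at most $\Delta$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$ (Theorem 1). This matches the greedy algorithm in both $n$ and $\Delta$.
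- **(B)** Approximating Balanced Degree-3 Tree Partitioning within $c\log n/\log\log n$ is NP-hard for some $c>0$ (Theorem 2).
- **(C)** Unless $\mathrm{FPT}=W[1]$, Balanced Degree-3 Tree Partitioning has no fixed-parameter approximation whose ratio is a computable function of the cut size (Theorem 3).

The hypothesis in (A) is the one in Feige's threshold theorem for Set Cover [7]. Under $\mathrm P\ne\mathrm{NP}$ alone, a factor of $\log\log n$ remains between our bounds.

**Related Work and Our Contributions.** The greedy algorithm is due to MacGregor [13]; see also [8, 9]. Feldmann and Foschini [9] proved APX-hardness for maximum degree 7. To our knowledge, this was the strongest inapproximability result for any bounded degree. Fernandes, Schmidt and Taraz [10] obtained a constant ratio for bounded-degree trees of linear diameter. An, Feng, Kanj and Xia [1] proved that the exact problem is NP-complete for maximum degree 3, and $W[1]$-complete for unrestricted degree. Results (B) and (C) strengthen these two hardness results.

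Earlier reductions represent each item of a packing problem by a subtree that a good solution cannot afford to split. This cannot work for a logarithmic gap, since a solution may then split every item into $\Omega(\log n)$ pieces. We therefore write the description of each item many times along the tree, so that most copies survive. What remains is to prevent a group from mixing copies of different items. Our main tool is an arithmetic test: a mixture produces fractional averages, and suitable multipliers spread the fractional parts over a constant proportion of the digits of the group size.

Several ingredients are borrowed. Our items come from the reduction to 4-Partition in [11], and our basic trees generalize the nice binary trees of [1]. Signed-digit representations were used to study cuts of complete trees in [4, 5]. Sections 4 and 5 use Behrend's convexity argument [3], which also underlies the non-averaging sets used in [1, 12].

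## 2 Preliminaries

**Notation.** Let $[m]=\{1,\dots,m\}$. Logarithms without a base are binary. The distance from a real $x$ to the nearest integer is $\|x\|$. A *signed sum* of powers of $B$ is a sum of terms $\pm B^p$ with $p\ge0$, where repetitions are allowed.

For $S\subseteq V(T)$, let $\partial S$ be the set of edges with exactly one end in $S$. The size $|T|$ of a tree is its number of vertices.

**The Greedy Algorithm.** We include a proof of the known upper bound.

**Proposition 1 ([13]; see [8]).** *On trees of maximum degree at most $\Delta$, Balanced Tree Partitioning has a polynomial-time approximation of ratio $(\Delta-1)(1+\log_\Delta(n/b))$.*

*Proof.* Root the tree at a leaf. To remove $x\ge1$ vertices from a larger tree, take a lowest vertex whose subtree has more than $x$ vertices. Its child subtrees have size at most $x$ each and at least $x$ in total. Sort them by nonincreasing size and remove the longest prefix of total size at most $x$. This takes $j$ cuts, where $1\le j\le\Delta-1$.

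If $x'>0$ vertices are still missing, the next child subtree has more than $x'$ vertices, and we continue inside it. In this case $x>(j+1)x'$. By concavity, $j\le(\Delta-1)\log_\Delta(j+1)$, so all steps but the last cost at most $(\Delta-1)\log_\Delta x$ in total.

What remains is a tree. We apply the procedure $b-1$ times with $x=n/b$ and use $\mathrm{opt}(T,b)\ge b-1$. ∎

**Beads and Necklaces.** Fix an integer $B\ge2$. A *nice tree* is either empty, or a root with $B$ nice subtrees whose sizes differ by at most one. A *bead* of size $B^p$ consists of a vertex, called its *handle*, joined to the root of a nice tree of size $B^p-1$. For $p=0$ it is just the handle.

A *necklace* in base $B$ is a sequence of beads with consecutive handles joined by edges. It is a tree of maximum degree at most $B+1$. A *segment* is a subtree formed by consecutive beads. A vertex set $S$ *holds* a bead if it contains its handle, and $\mathrm{load}(S)$ is the total size of the beads it holds.

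**Lemma 1.** *In a necklace in base $B$, the difference $|S|-\mathrm{load}(S)$ is a signed sum of at most $2|\partial S|$ powers of $B$.*

*Proof.* If a nice tree has size $B^j$ or $B^j-1$ with $j\ge1$, then its child subtrees have size $B^{j-1}$ or $B^{j-1}-1$. Hence the subtree below any edge of a bead has size of the form $B^j$ or $B^j-1$.

For a vertex $v$ in a bead with handle $u$, write $\mathbf 1_S(v)-\mathbf 1_S(u)$ as a telescoping sum along the path from $u$ to $v$. Summing over all $v$, each edge of $\partial S$ inside a bead contributes plus or minus the size of the subtree below it. No other edge contributes. ∎

## 3 The Approximation Threshold is $\Theta(\Delta\log_\Delta n)$

We reduce from 3-Dimensional Matching. An instance has disjoint sets $X_1,X_2,X_3$ of size $N$, and $M$ triples from $X_1\times X_2\times X_3$. Each element lies in at least one and at most three triples, so $N\le M\le3N$.

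By Petrank's theorem [15] (see also [14, Theorem 2.2]), there is a constant $\varepsilon\in(0,1)$ for which it is NP-hard to distinguish:

- *yes-instances*, which have $N$ pairwise disjoint triples;
- *no-instances*, which have at most $(1-\varepsilon)N$ pairwise disjoint triples.

We assume that $N$ is large and $\varepsilon$ is rational, and set $\gamma=\varepsilon/30$.

### 3.1 Items and Rounds

We create four classes of $M$ *items* each. Class 0 has one item per triple. For $\kappa\in[3]$ and each $x\in X_\kappa$ lying in $\deg(x)$ triples, class $\kappa$ has one *real* item and $\deg(x)-1$ *dummy* items for $x$.

A *link* is one of the six pairs of classes. Each item has a *label* on each of the three links containing its class.

- On $\{0,\kappa\}$, the triple $(x_1,x_2,x_3)$ has label $x_\kappa$, and an item for $x\in X_\kappa$ has label $x$.
- On the other links, the label is the item's *flag*, real or dummy.

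We regard the labels on each link as numbers in $[N]$. Four items, one from each class, form a *valid quadruple* if their labels agree on every link.

**Observation 1.** *On every link, the two classes have the same multiset of labels. In a yes-instance, the items can be partitioned into $M$ valid quadruples.*

For the second statement, give the real items to the triples of a perfect matching and the dummy items to the other triples.

A *layout* is a necklace $T$ made of $4M$ segments, one per item, each of which is made of $R$ segments called *rounds*. A round inherits the class and labels of its item. We require:

- **(L1)** Each round contains a *ballast* bead of a common size $W$. All non-ballast beads of $T$ together have fewer than $W$ vertices.
- **(L2)** The number $s=|T|/M$ is an integer, and every valid quadruple has total size $s$.

Relative to a vertex set $S$, a round is *full* if it is contained in $S$. A segment is *broken* if it meets both $S$ and its complement.

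**Lemma 2.** *If $|S|=s$ and $|\partial S|\le r$, then at most $r$ rounds are broken, and the number of full rounds is between $4R-r$ and $4R$.*

*Proof.* Every broken round contains an edge of $\partial S$. By (L1), $4RW\le s<(4R+1)W$, and any $4R-1$ rounds have fewer than $4RW$ vertices. So $S$ contains at most $4R$ rounds and meets at least $4R$. ∎

Call $S$ *coherent* if:

- **(C1)** it has at least $(1-\gamma)R$ full rounds of each class; and
- **(C2)** on each link, all but at most $\gamma R$ of its full rounds from the two classes have the same label.

**Lemma 3.** *Let $r>0$, and suppose that in a layout $T$ every set $S$ with $|S|=s$ and $|\partial S|\le r$ is coherent. Then $\mathrm{opt}(T,M)<4M$ for a yes-instance, and $\mathrm{opt}(T,M)>\gamma rM/2$ for a no-instance.*

*Proof.* For a yes-instance, cut the $4M-1$ edges between items and apply Observation 1 and (L2).

Now suppose a balanced partition cuts at most $\gamma rM/2$ edges. The boundary sizes of its groups sum to at most $\gamma rM$, so at least $(1-\gamma)M$ groups are coherent.

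In a coherent group, each class has at least $(1-4\gamma)R$ full rounds that carry the label from (C2) on all three of their links. These labels therefore belong to a valid quadruple, and they assign a triple and a flag to the group.

Class 1 has only $(M-N)R$ dummy rounds. Hence at most
$$\frac{M-N}{1-4\gamma}\le M-N+8\gamma M$$
coherent groups have the dummy flag. At least $N-9\gamma M>(1-\varepsilon)N$ have the real flag.

A group with the real flag contains more than half of the rounds of the real item of each element of its triple. The triples of these groups are thus pairwise disjoint, and the instance is not a no-instance. ∎

### 3.2 The Multipliers

The next lemma turns one fractional part into many.

**Lemma 4.** *Let $Q\ge4$ and $m\ge1$ be integers, and put $U=Q^{2m}$ and $K=\lceil25\ln Q\rceil$. In time $Q^{O(m)}$ one can find $\alpha_1,\dots,\alpha_K$, each a sum of distinct members of $\{Q^0,\dots,Q^{m-1}\}$, such that every multiple $\tau$ of $1/U$ in $[0,3]$ satisfies*
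$$\frac1{Km}\sum_{h=1}^K\sum_{\ell=0}^{m-1}\left\|\frac{\tau\alpha_h}{Q^\ell}\right\|\ \ge\ \frac{\|\tau\|}8-\frac6Q.$$

*Proof.* Choose the $Km$ digits independently and uniformly from $\{0,1\}$, and fix $\tau$. The fractional part of $\alpha_h/Q^\ell$ is at most $2/Q$, so
$$\|\tau\alpha_h/Q^\ell\|\ge\big\|\tau\lfloor\alpha_h/Q^\ell\rfloor\big\|-6/Q.$$

Reveal the digits of each $\alpha_h$ from the highest to the lowest. Given the digits above position $\ell$, the two possible values of $\tau\lfloor\alpha_h/Q^\ell\rfloor$ differ by $\tau$. At least one of them is at distance at least $\|\tau\|/2$ from the integers. Designate one digit value with this property, and call the step a success if that value is drawn.

Each step succeeds with probability exactly $1/2$ given the past, so the successes are independent. By Hoeffding's inequality, the probability of fewer than $Km/4$ successes is at most $e^{-Km/8}<Q^{-3m}$. If there are at least $Km/4$ successes, the required inequality holds.

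There are $3U+1\le Q^{3m}$ values of $\tau$, so some choice of digits works for all of them. We find it by trying all $2^{Km}=Q^{O(m)}$ choices. ∎

### 3.3 The Reduction

Let $B$ be the largest power of two smaller than $\Delta$, so $\Delta/2\le B\le\Delta-1$. Put $\theta=\gamma/64$, and let $Q$ be the least power of $B$ with $Q\ge4320/\theta$. Then $Q\le B^C$ for an absolute constant $C$.

Encode the labels by binary words of length $d=O(\log N)$ with pairwise Hamming distance at least $d/4$. The greedy Gilbert–Varshamov construction does this in time $N^{O(1)}$.

Let $K=\lceil25\ln Q\rceil$, and let $m$ be the least positive integer with $Q^m\ge10BdKm$. Set
$$L=10dKm,\qquad U=Q^{2m},\qquad R=U/8,\qquad W=Q^{4L},\qquad r=\frac{\theta BL}{1280}.$$
Then $R$ is an integer, $R\ge L$, and $r\le\theta Q^m/1280$. Take $\alpha_1,\dots,\alpha_K$ from Lemma 4.

We define $10d$ *forms*. A form $\varphi$ is a pair of functions $f_\varphi,g_\varphi$ on the items.

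- For each class $\kappa$ there are $d$ identical forms. The function $f_\varphi$ is 5 on class $\kappa$ and 1 elsewhere, and $g_\varphi=0$.
- For each link $\{\kappa,\kappa'\}$ with $\kappa<\kappa'$, and each $j\in[d]$, there is one form. Consider the $j$th bit of an item's encoded label on this link. The function $f_\varphi$ is 4 on the items of the two classes with bit 1. The function $g_\varphi$ is 1 on the items of class $\kappa$ with bit 0. All other values are zero.

For every form, $f_\varphi/8+g_\varphi$ sums to 1 over a valid quadruple. By Observation 1, it sums to $M$ over all items.

A *cell* is a pair $(\varphi,h)$ with $h\in[K]$. Give the cells distinct *offsets* $O_{\varphi,h}$ from $\{Q^{3mi}:0\le i<10dK\}$.

We build a necklace $T$ in base $B$, with $R$ rounds per item and one ballast bead of size $W$ per round. For each item $I$, each cell $(\varphi,h)$, and each summand $Q^\ell$ of $\alpha_h$, we add:

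- $f_\varphi(I)$ *repeated beads* of size $O_{\varphi,h}Q^\ell$ to every round of $I$;
- $g_\varphi(I)$ *filler beads* of size $O_{\varphi,h}UQ^\ell$ to the item $I$.

An item has at most $L$ fillers. Number the rounds along $T$, and put the fillers of each item in distinct rounds of that item whose numbers are divisible by $\lfloor R/L\rfloor$.

Every valid quadruple has size
$$s=4RW+\sum_{\varphi,h}O_{\varphi,h}U\alpha_h, \tag{1}$$
and $|T|=Ms$. The sum in (1) is less than $Q^{3L}$, and $M\le3\cdot2^d\le Q^L$. So the non-ballast beads have total size less than $W$. Thus $T$ is a layout of maximum degree at most $\Delta$, and
$$n=|T|\le Q^L(4R+1)W\le Q^{6L}. \tag{2}$$

The idea of the construction is as follows. The repeated beads of a valid quadruple supply either none or all of each term in the sum (1), and the fillers supply the missing terms. A mixture of items supplies fractions of many terms. We will measure the resulting error in a way that is almost insensitive to fillers, so that only cuts inside beads can repair it.

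Fix $S$ with $|S|=s$ and $|\partial S|\le r$. For each form, define
$$\tau_\varphi=\frac1U\sum_{\text{full rounds }\rho}f_\varphi(\text{item of }\rho).$$
By Lemma 2, $0\le\tau_\varphi\le5/2$.

**Lemma 5.** *We have $\sum_\varphi\|\tau_\varphi\|\le\theta d$.*

*Proof.* For an integer $x$, let
$$\Phi(x)=\sum_{\varphi,h}\ \sum_{\ell=0}^{m-1}\left\|\frac{x}{O_{\varphi,h}UQ^\ell}\right\|.$$
This function is even and subadditive. Its $L$ denominators are distinct powers of $Q$ dividing $W$. Summing geometric series gives, for every integer $p\ge0$,
$$\Phi(B^p)\le2/B,\qquad\Phi(Q^p)\le2/Q,\qquad\Phi(W)=0. \tag{3}$$
Let $\Lambda$ be the total size of the repeated beads held by $S$. We bound $\Phi(\Lambda)$ from both sides.

*Upper bound.* The full rounds form at most $r+1$ maximal runs. Indeed, if a round follows such a run, then an edge of $\partial S$ lies in that round or joins it to the run. By the spacing of the fillers, the full rounds contain at most
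$$4R/\lfloor R/L\rfloor+r+1\le8L+r+1$$
fillers. The broken rounds contain at most $r$ more.

By Lemma 1, $\Lambda$ is obtained from $s$ by subtracting a multiple of $W$, the sizes of the held fillers, and a signed sum of at most $2r$ powers of $B$. By (1), $s$ is a multiple of $W$ plus at most $L$ powers of $Q$. Hence (3) yields
$$\Phi(\Lambda)\le\frac2Q(9L+2r+1)+\frac{4r}B\le\frac{20L}Q+\frac{8r}B. \tag{4}$$

*Lower bound.* Write
$$\Lambda=\sum_{\varphi,h}O_{\varphi,h}\,(U\tau_\varphi\alpha_h+\nu_{\varphi,h}),$$
where $\nu_{\varphi,h}$ comes from the broken rounds. Since $\alpha_h\le2Q^{m-1}$, we have $0\le\nu_{\varphi,h}\le5r\alpha_h\le U/(2Q)$. Each expression in parentheses is thus a nonnegative integer less than $Q^{3m}$.

Consider a denominator $P=O_{\varphi,h}UQ^\ell$. The cells with larger offsets contribute multiples of $P$ to $\Lambda$. Those with smaller offsets contribute less than $O_{\varphi,h}$ in total. Therefore
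$$\|\Lambda/P\|\ge\|\tau_\varphi\alpha_h/Q^\ell\|-\frac{\nu_{\varphi,h}+1}U\ge\|\tau_\varphi\alpha_h/Q^\ell\|-\frac1Q.$$
Summing and applying Lemma 4 gives
$$\Phi(\Lambda)\ge\frac L{80d}\sum_\varphi\|\tau_\varphi\|-\frac{7L}Q. \tag{5}$$
Combining (4) and (5),
$$\frac1d\sum_\varphi\|\tau_\varphi\|\le\frac{2160}Q+\frac{640r}{BL}\le\theta.\qquad∎$$

**Lemma 6.** *The set $S$ is coherent.*

*Proof.* Let $n_\kappa$ be the number of full rounds of class $\kappa$. The $d$ forms of this class have the common value
$$\tau=\frac{n_0+n_1+n_2+n_3+4n_\kappa}{8R},$$
so $\|\tau\|\le\theta$ by Lemma 5. By Lemma 2, $\tau$ differs from $(1+n_\kappa/R)/2$ by at most $r/U\le\theta/2$. The latter number is at least $1/2$ and lies within $3\theta/2$ of an integer. Hence $n_\kappa\ge(1-3\theta)R$, which proves (C1).

Fix a link, and let $u$ be the number of full rounds in its two classes. The bound just proved, applied to the other two classes, gives $u\le2R(1+3\theta)$. Let $u_j$ of these rounds have bit 1 in position $j$. The corresponding form has value $\tau_j=u_j/(2R)$. Whether the nearest integer to $\tau_j$ is 0 or 1,
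$$\min(u_j,u-u_j)\le2R(\|\tau_j\|+3\theta).$$

By Lemma 5, these minima sum to at most $8\theta Rd$. Their sum is also the total Hamming distance from the encoded labels of the $u$ rounds to their bitwise majority word. So at most $64\theta R=\gamma R$ rounds are at distance $d/8$ or more from that word. At most one codeword is closer, which proves (C2). ∎

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for every fixed $\Delta\ge3$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$, no polynomial-time algorithm distinguishes*
$$\mathrm{opt}(T,b)<4b\qquad\text{from}\qquad\mathrm{opt}(T,b)>4b\cdot c\Delta\log_\Delta n$$
*on large trees of maximum degree at most $\Delta$. Under this hypothesis, the best polynomial-time approximation ratio for Balanced Tree Partitioning is $\Theta(\Delta\log_\Delta n)$.*

*Proof.* Take the layout above with $b=M$. By Lemmas 3 and 6, its optimum is less than $4b$ for a yes-instance and greater than $\gamma rb/2$ for a no-instance. By (2), $\log_\Delta n\le6CL$. Since $B\ge\Delta/2$,
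$$r\ge\frac{\theta}{15360\,C}\,\Delta\log_\Delta n.$$
This gives the stated gap, with $c$ independent of $\Delta$.

It remains to bound the running time. If $m>1$, the minimality of $m$ gives $Q^{m-1}<10BdK(m-1)$. Since $m-1\le Q^{(m-1)/2}$, we obtain $Q^m\le Q(10BdK)^2$, which also holds for $m=1$. For fixed $\Delta$, it follows that $m=O(\log\log N)$ and $L=O(\log N\log\log N)$. By (2) and Lemma 4, the tree is constructed in time $N^{O(\log\log N)}$.

The matching upper bound is Proposition 1. ∎

## 4 A Ratio of $\Omega(\log n/\log\log n)$ is NP-hard

The preceding reduction uses $\Theta(\log\log N)$ digits for each bit of a label. To obtain a polynomial-time reduction, we encode the labels over a larger alphabet.

From now on $B=2$. An *atom* of value $x$ is a segment whose bead sizes are the terms of the binary expansion of $x$. We divide the binary positions into blocks called *fields*. The next lemma says that few cuts can affect only few fields, even when carries occur.

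**Lemma 7.** *Let $O,Q,Z$ be powers of two with $4\le Q\le Z$. Let $V_0,\dots,V_{J-1}$ be multiples of $Q$ with $|V_j|<Z$, and let $y$ be an integer with $|y|\le O$. Let $e$ be a signed sum of at most $Q$ powers of two, involving at most $t$ distinct powers. If*
$$y+e+\sum_jOZ^jV_j\equiv0\pmod{OZ^J},$$
*then $V_j=0$ for all but at most $t$ indices $j$.*

*Proof.* Take $j$ such that no power in $e$ lies in $[OZ^j,OZ^{j+1})$. Let $x$ be the sum of $y$, the terms of $e$ of absolute value below $OZ^j$, and the terms $OZ^iV_i$ with $i<j$. Then
$$|x|\le(1+Q/2)OZ^j<QOZ^j,\qquad x+OZ^jV_j\equiv0\pmod{OZ^{j+1}}.$$
The congruence shows that $QOZ^j$ divides $x$, so $x=0$. It follows that $Z$ divides $V_j$, so $V_j=0$. ∎

For an even $d$ and a prime $p\ge d$, we use the Reed–Solomon code obtained by evaluating the polynomials of degree less than $d/2$ at $d$ points of $\mathbb F_p$. It has $p^{d/2}$ words, and distinct words agree in fewer than $d/2$ positions. We treat its symbols as integers in $[0,p)$.

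Let $d$ be the least even integer with $d^{d/2}\ge N$. Choose a prime $p\in[d,2d]$ and encode the labels by this code. Put $r=d/6$, $R=\lceil d/\gamma\rceil$ and $H=2Rp^2$. Let $Q$ be the least power of two greater than $10RH$, and put $Z=Q^5$.

There is one field for each link and each position $j\in[d]$. The fields have distinct offsets from $Z^0,\dots,Z^{6d-1}$.

Consider a field with offset $O$ and an item in one of the two classes of its link. Let $a$ be the item's symbol for this field. Each of the item's $R$ rounds receives a *probe*, which is an atom of value
$$O\,(Q+aQ^2+a^2Q^3).$$
If the item is in the lower-numbered class, its first round also receives a *key*, which is an atom of value
$$O\,\big((H-2Ra)Q^2+(H-2Ra^2)Q^3+Q^4\big).$$
Finally, each round receives a ballast bead whose size $W$ is the least power of two above $MZ^{6d}$.

A valid quadruple contributes $OV^*$ to the field, where
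$$V^*=2RQ+HQ^2+HQ^3+Q^4.$$
By Observation 1, all items together contribute $MOV^*$. We have therefore constructed a layout.

**Lemma 8.** *In this layout, every $S$ with $|S|=s$ and $|\partial S|\le r$ is coherent.*

*Proof.* The set $S$ meets at most $5R$ rounds, each with at most two atoms per field. Its held beads thus contribute at most $10RH<Q$ to each base-$Q$ digit. By Lemmas 1 and 7, they contribute exactly $V^*$, in units of the offset, to all but at most $2r$ fields.

Discard the exceptional fields and the at most $r$ fields that have a broken atom. Every link retains at least $d-3r=d/2$ fields.

In a retained field, comparing digits shows that $S$ contains exactly one key, say with symbol $a^*$, and exactly $2R$ probes. Their symbols satisfy
$$\sum a=2Ra^*,\qquad\sum a^2=2R(a^*)^2.$$
Hence $\sum(a-a^*)^2=0$, and all these probes have the same symbol. Any two full rounds from the classes of a link therefore agree in at least $d/2$ positions. Their labels are equal, which proves (C2).

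Counting probes also shows that any two classes have at most $2R$ full rounds together. Any three classes thus have at most $3R$. By Lemma 2, the fourth has at least $R-r\ge(1-\gamma)R$, which proves (C1). ∎

**Theorem 2.** *For some constant $c>0$, it is NP-hard to approximate Balanced Degree-3 Tree Partitioning within $c\log n/\log\log n$.*

*Proof.* We have $Q=d^{O(1)}$ and $d\log d=\Theta(\log N)$. So the layout has $N\le n\le N^{O(1)}$ vertices and is constructed in polynomial time. Lemmas 3 and 8 give a gap of $\gamma d/48=\Omega(\log n/\log\log n)$. ∎

## 5 Every Computable Ratio is $W[1]$-hard

We reduce from Grid Tiling, which is $W[1]$-hard with parameter $m$ [6, Section 14.4]. Given nonempty sets $A_{ij}\subseteq[N]^2$ for $i,j\in[m]$, it asks for $x_1,\dots,x_m,y_1,\dots,y_m$ with $(x_i,y_j)\in A_{ij}$ for all $i,j$.

Form a digraph on $b=2m^2$ nodes $u_{ij},v_{ij}$, with indices taken modulo $m$. Its arcs have colors and lists as follows.

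| Color | Arc | List |
|---|---|---|
| 1 | $u_{ij}\to v_{ij}$ | $A_{ij}$ |
| 2 | $v_{ij}\to u_{i,j+1}$ | $[N]\times\{0\}$ |
| 3 | $v_{ij}\to u_{i+1,j}$ | $\{0\}\times[N]$ |

Every node is incident with exactly one arc of each color. A choice of one pair from each list is *consistent* if, at every node, colors 1 and 2 agree in the first coordinate and colors 1 and 3 agree in the second. A consistent choice exists exactly for yes-instances. Number the nodes $1,\dots,b$.

Fix a computable function $F$ with $F(k)\ge k$, and set
$$k=6b,\quad r=F(k),\quad R=r+1,\quad t=5br,\quad d=4bt,\quad q=440td.$$
These numbers depend only on $m$. By enlarging $N$, we may assume that it is a power of $2^{dq}$ and exceeds any required computable function of $m$. Terms $o(1)$ below refer to $N\to\infty$ with $m$ fixed.

Choose a prime $p\in(N^{2/d},2N^{2/d}]$. Encode $0,\dots,N$ by the Reed–Solomon code, with 0 encoded by the zero word. Put
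$$H=Rp^2,\qquad Q=N^{7/d},\qquad Z=Q^{27},\qquad w=220\log N.$$

**The multiplier.** Let $E$ be the set of sums $\sum_{i=1}^tz_i2^{p_i}$ with integers $|z_i|\le b2^{w/q}$ and $0\le p_i<w$. Then
$$|E|\le(3bw2^{w/q})^t=N^{1/(2d)+o(1)}\le N^{1/d}.$$
Each member of $E$ is a signed sum of at most $Q$ powers of two, involving at most $t$ distinct powers.

Modulo $N^{24}$, every integer has a unique six-digit expansion in base $N^4$ with digits in $[-N^4/2,N^4/2)$. Let $D$ be the set of digits that occur for members of $E$, and let $\Gamma=8rb^2|D|^2$. Choose an integer $\alpha\in[N,2N]$ such that
$$|\alpha\delta-\delta'|>2Nrb^2\quad\text{for all }\delta,\delta'\in D\text{ with }|\delta|>\Gamma. \tag{6}$$
Each pair excludes at most $1+4Nrb^2/\Gamma$ values. At most $|D|^2+N/2<N$ values are excluded in total, so $\alpha$ can be found by enumeration.

**The pools.** For each arc $e$ we build a segment called its *pool*. The pool has one item for each pair in the list of $e$, and each item has $R$ rounds. There is no ballast.

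Let $h$ be the head of $e$. Each round has a *counter*, which is an atom with base-$N^4$ digits $1,h,h^2,\alpha,\alpha h,\alpha h^2$.

For each code position $j\in\{0,\dots,d-1\}$ there is a field with offset $N^{24}Z^j$ and 27 base-$Q$ digits. The lowest digit is unused, eight digits belong to each color, and two digits are shared. Let $a,a'$ be the symbols of the item's two coordinates in position $j$.

- Each round has a *probe*. This atom has digits $(1,h,h^2,a,a^2,a',a'^2,0)$ in the color of $e$, and $(a,a')$ in the shared digits.
- The first round also has a *key*. This atom has digits $(0,0,0,H-Ra,H-Ra^2,H-Ra',H-Ra'^2,1)$ in the color of $e$.

All other digits are zero. Let $T_0$ be the concatenation of the pools. Since $N^{24}Z^d=N^{213}$ and there are at most $N^{2+o(1)}$ rounds, $|T_0|<2^w$.

If the shared digits are omitted, all items in the pool of $e$ have the same size $\sigma_e$. For each node $g$, define
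$$s_g=\sum_{e\text{ into }g}\big(|\text{pool of }e|-\sigma_e\big)+\sum_{e\text{ out of }g}\sigma_e.$$
These numbers are positive and sum to $|T_0|$.

**The anchors.** Write $2^w-s_g=\sum_{i=0}^{q-1}z_{g,i}2^{iw/q}$ with $0\le z_{g,i}<2^{w/q}$. Give the pairs $i<i'$ new fields, with offsets $O_{ii'}$ running through $Q2^wZ^0,Q2^wZ^1,\dots$. The *anchor* of $g$ consists of $q$ atoms, of which atom $i$ has value
$$z_{g,i}2^{iw/q}+\sum_{i'>i}O_{ii'}(Q+gQ^3)+\sum_{i'<i}O_{i'i}\big(Q^2+(b-g)Q^3\big).$$
This anchor has size $s-s_g$, where $s=2^w+\sum_{i<i'}O_{ii'}(Q+Q^2+bQ^3)$.

Let $T$ consist of $T_0$ followed by the anchors, with one economy: in the anchor fields we take $Q$ to mean the least power of two above $4b^2r$, and $Z$ to mean its fourth power. These two values depend only on $m$. Thus $|T|=bs\le f(m)N^{220}$ for a computable $f$, and $T$ is constructed in FPT time.

The anchors will associate the groups with the nodes. The counters will keep almost every round in the group of the head of its arc. The probes and keys will then force the exceptional rounds to describe a consistent choice.

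**Lemma 9.** *For a yes-instance, $\mathrm{opt}(T,b)\le k$.*

*Proof.* Take a consistent choice. Put the chosen item of each pool in the group of the arc's tail, and the rest of the pool in the group of its head. Put anchor $g$ in group $g$. By consistency, the shared digits of the chosen items entering and leaving each group cancel. So every group has size $s$. There are $3b/2$ pools and $b$ anchors, and fewer than $6b$ edges are cut. ∎

For the converse, fix a balanced partition that cuts at most $r$ edges. A segment is now called *broken* if it contains a cut edge.

**Lemma 10.** *The groups can be numbered $S_1,\dots,S_b$ so that, for every $g$, the number $\mathrm{load}(S_g\cap T_0)-s_g$ is congruent modulo $2^w$ to a member of $E$.*

*Proof.* For each group, apply Lemmas 1 and 7 to the anchor fields, with the values of $Q$ and $Z$ used there. The pools and the $z$-parts, minus the target $2^w$, form the term $y$, and $|y|\le b2^w\le Q2^w$. Each digit total in an anchor field is at most $2b^2<Q$. So the group holds exactly $Q+Q^2+bQ^3$, in units of the offset, in all but at most $2r$ fields.

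Discard one index from each exceptional pair of each group, and the index of each broken anchor atom. At most $3br$ of the $q$ indices are discarded.

For any two retained indices, the three digits of their field show that every group contains exactly one atom of each index, and that both atoms come from the same anchor. Thus each group contains the retained atoms of exactly one anchor. Number the groups accordingly.

Now reduce $|S_g|=s$ modulo $2^w$ and apply Lemma 1. Relative to anchor $g$, each discarded index $i$ contributes an error $z2^{iw/q}$ with $|z|\le b2^{w/q}$. Lemma 1 contributes at most $2r$ further terms. There are at most $3br+2r\le t$ terms in all. ∎

For a round $\rho$, let $h(\rho)$ be the head of its arc. Put
$$\xi_g(\rho)=\mathbf 1[\rho\subseteq S_g]-\mathbf 1[h(\rho)=g].$$
Then
$$\mathrm{load}(S_g\cap T_0)-s_g=\sum_\rho\xi_g(\rho)|\rho|+\beta_g-\sum_{e\text{ out of }g}\sigma_e+\sum_{e\text{ into }g}\sigma_e, \tag{7}$$
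where $\beta_g$ is the total size of the beads that $S_g$ holds in broken rounds.

**Lemma 11.** *For every $g$, we have $\sum_\rho|\xi_g(\rho)|\le N^{2/d+o(1)}$.*

*Proof.* Modulo $N^{24}$, only the counters contribute to (7). The six coefficients in base $N^4$ have the form $Y_i+\nu_i$ and $\alpha Y_i+\nu_i'$ for $i=0,1,2$, where
$$\Big|Y_i-\sum_\rho\xi_g(\rho)h(\rho)^i\Big|\le3Rb^2,\qquad0\le\nu_i\le rb^2,\qquad0\le\nu_i'\le\alpha rb^2.$$
These coefficients have absolute value at most $N^{3+o(1)}$, so they belong to $D$ by Lemma 10.

Since $|\alpha\nu_i-\nu_i'|\le2Nrb^2$, condition (6) gives $|Y_i+\nu_i|\le\Gamma$. Each of the three sums $\sum_\rho\xi_g(\rho)h(\rho)^i$ therefore has absolute value at most $N^{2/d+o(1)}$.

Finally, $\xi_g(\rho)\le0$ when $h(\rho)=g$, and $\xi_g(\rho)\ge0$ otherwise. Hence
$$\sum_\rho|\xi_g(\rho)|\le\sum_\rho\xi_g(\rho)\big(2(h(\rho)-g)^2-1\big)\le N^{2/d+o(1)}.\qquad∎$$

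**Lemma 12.** *There is a consistent choice.*

*Proof.* We work in the $d$ fields of the pools, where $Q=N^{7/d}$. Every digit of a probe or key is at most $N^{4/d+o(1)}$. By Lemma 11, each digit position receives in (7) a coefficient of absolute value at most $N^{6/d+o(1)}<Q/2$.

By Lemma 10, we may apply Lemma 7 with $O=N^{24}$ and with the counter contribution as $y$. For each group, all coefficients vanish in all but at most $t$ fields. Discard the exceptional fields of all groups and the fields with a broken atom. At least $d-bt-r\ge d/2$ fields remain.

Fix a retained field and an arc $e$ from $g$ to $h$. The digits of its color give the following conclusions.

- The group $S_g$ contains exactly $R$ probes and one key of this color. The head numbers of these probes sum to $Rh$, and their squares sum to $Rh^2$. So all of them come from the pool of $e$. As in Lemma 8, they all have the symbols of the key. Call these symbols $(a_e,a_e')$.
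- For $S_h$, the first three digits give $\sum(h(\rho)-h)^2=0$, where the sum is over its probes of this color. So these probes also all come from the pool of $e$.

Every node is incident with exactly one arc of this color. Hence the probes of the pool of $e$ in this field lie only in $S_g$ and $S_h$, and $S_h$ misses exactly the $R$ probes in $S_g$. The shared digits now give, at every node $g$,
$$\sum_{e\text{ out of }g}(a_e,a_e')=\sum_{e\text{ into }g}(a_e,a_e'). \tag{8}$$

Since $R>r$, the group of the tail of $e$ contains an unbroken round from the pool of $e$. Choose the pair of this round for $e$. Its symbols are $(a_e,a_e')$ in every retained field.

At each node, the arc of color 1 is directed opposite to the other two. Color 3 has first symbol zero, and color 2 has second symbol zero. By (8), the coordinates that must agree therefore have codewords agreeing in at least $d/2$ positions. So they are equal. ∎

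**Theorem 3.** *For every computable function $F$ with $F(k)\ge k$, it is $W[1]$-hard, with parameter $k$, to distinguish $\mathrm{opt}(T,b)\le k$ from $\mathrm{opt}(T,b)>F(k)$ on trees of maximum degree at most 3.*

*Proof.* The tree $T$ is a necklace in base 2, it is constructed in FPT time, and $k=12m^2$. By Lemma 9, a yes-instance gives $\mathrm{opt}(T,b)\le k$. By Lemma 12, a no-instance gives $\mathrm{opt}(T,b)>r=F(k)$. ∎
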